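\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[paper=a4paper, margin=3cm]{geometry}
\usepackage{enumitem}
\usepackage[breaklinks]{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\hT}{\widehat T}
\DeclareMathOperator{\str}{star}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{pr}[thm]{Proposition}
\newtheorem{thmM}{Theorem}
\newtheorem{corM}[thmM]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Non-negatively curved GKM$_3$ manifolds]{Non-negatively curved almost complex GKM$_3$ manifolds and towers of Hermitian symmetric spaces}
\author{Claude}
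\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the GKM graphs of non-negatively curved almost complex GKM$_3$ manifolds with connected stabilizers, and more generally of those for which no five isotropy weights lie in a three-dimensional space. They all come from iterated bundles of Hermitian symmetric spaces of simply laced type. As a corollary, we compute the cohomology rings of these manifolds and prove Bott's conjecture on rational ellipticity for them. Such a classification was previously known for GKM$_4$ manifolds, where the only fibers are projective spaces.
\end{abstract}

\maketitle

\section{Introduction}

Bott's conjecture states that a closed, simply connected manifold of non-negative sectional curvature is rationally elliptic, i.e.\ has finite-dimensional rational homotopy (see~\cite{wi-07}). For torus manifolds with vanishing odd cohomology it follows from the classification by Wiemeler~\cite{wi-15}. A natural wider class is formed by the \textit{GKM$_j$ manifolds}. These are closed, connected, orientable manifolds $M^{2n}$ with $H^{odd}(M;\Q)=0$ and an effective action of a torus $T$ with finite nonempty fixed point set, such that any $j$ or fewer isotropy weights at a fixed point are linearly independent. For $j\geq 2$ their rational cohomology is determined by a labeled graph, the \textit{GKM graph}~\cite{gkm-98}. (In this paper, metrics and almost complex structures are $T$-invariant. No compatibility between them is assumed.)

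Goertsches and Wiemeler proved that a positively curved GKM$_3$ manifold has the real cohomology ring of a rank one symmetric space~\cite{go-wi-15}. In non-negative curvature they needed the GKM$_4$ condition. They showed that a non-negatively curved almost complex GKM$_4$ manifold has the rational cohomology ring of a generalized Bott manifold~\cite[Theorem~1.5]{go-wi-22}; see~\cite{es-go-se} for an odd-dimensional analog. The GKM$_3$ case has remained open. It is where symmetric spaces of higher rank appear: apart from products of spheres and projective spaces, no simply connected homogeneous GKM manifold is GKM$_4$, whereas Grassmannians, for example, are GKM$_3$~\cite{ku-so-26}. The method of~\cite{go-wi-22} does not apply here, since three edges at a vertex need not span a $3$-valent face.

We solve the almost complex GKM$_3$ problem for actions with connected stabilizers. In fact, we only use the following weaker condition:
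\begin{equation}\tag{$*$}\label{eq:star}
\text{no five weights at a fixed point lie in a three-dimensional subspace of }\mathfrak t^*.
\end{equation}
It also holds for all GKM$_4$ actions, for all actions of complexity at most one, and whenever the component groups of all stabilizers have odd order (Lemma~\ref{lm:stab}). The answer is given in terms of \textit{minuscule towers} (Definition~\ref{defn:tower}). These are iterated bundles, with tori as structure groups, whose fibers are among the Hermitian symmetric spaces
\begin{equation}\label{eq:list}
\mathrm{Gr}_k(\C^m),\quad Q^{2m},\quad SO(2m)/U(m),\quad E_6/Spin(10)\cdot U(1),\quad E_7/E_6\cdot U(1).
\end{equation}
Here $Q^{2m}$, $m\geq 2$, is the quadric of complex dimension $2m$. Every minuscule tower is a non-negatively curved GKM$_3$ manifold satisfying~\eqref{eq:star} for a natural torus $\hT$.

\begin{thmM}\label{thmM:graph}
Let $M$ be an almost complex GKM$_3$ $T$-manifold satisfying~\eqref{eq:star}, with signed GKM graph $\Gamma$. Then the following are equivalent:
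\begin{enumerate}[label=(\roman*)]
\item every $2$-face of $\Gamma$ has at most four vertices;
\item $\Gamma$ is the signed GKM graph of a minuscule tower $X$, for some embedding $T\subset\hT$;
\item the ring $H^*(M;\Q)$ is a complete intersection.
\end{enumerate}
These conditions hold if $M$ has an invariant metric of non-negative curvature.
\end{thmM}

We follow the plan of Goertsches and Solomadin~\cite{go-so-26}: extend the GKM graph to a larger torus, for which its cohomology is explicit, and then descend by their epimorphism theorem (Theorem~\ref{thm:epi} below). In~\cite{go-so-26} the extension is a torus graph and its cohomology is a face ring. No extension to a torus graph exists already for $\mathrm{Gr}_2(\C^4)$~\cite{ku-19}. Our main task is to find a substitute. We show that the monodromy along $2$-faces forces only one kind of linear relation between weights, and that the weights modulo these relations generate root systems. The face ring is then replaced as follows.

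\begin{thmM}\label{thmM:ring}
Assume that condition (ii) of Theorem~\ref{thmM:graph} holds, and let $Y_1,\dots,Y_r$ be the fibers of $X$, acted on by the maximal tori $T_1,\dots,T_r$ of their adjoint groups. Then there is an isomorphism of rings
\[
H^*_T(M;\Bbbk)\cong\biggl(\bigotimes_{i=1}^r H^*_{T_i}(Y_i;\Bbbk)\biggr)\Big/I,
\]
where the ideal $I$ is generated by a regular sequence of degree $2$ elements. Furthermore, there is an isomorphism $H^*(M;\Bbbk)\cong H^*(X;\Bbbk)$ preserving Chern classes.
(Here $\Bbbk=\Q$, or $\Bbbk=\Z$ if $H^{odd}(M;\Z)=0$ and all stabilizers are connected.)
\end{thmM}

If all $Y_i$ are projective spaces, then $X$ is a generalized Bott manifold and the tensor product is its face ring. Thus Theorems~\ref{thmM:graph} and~\ref{thmM:ring} contain~\cite[Theorem~1.5]{go-wi-22}.

\begin{corM}\label{corM:bott}
Let $M$ be a simply connected, non-negatively curved, almost complex GKM$_3$ manifold that has connected stabilizers or, more generally, satisfies~\eqref{eq:star}. Then $M$ is rationally elliptic, and has the rational homotopy type of a minuscule tower.
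\end{corM}

We do not prove Bott's conjecture for all GKM$_3$ manifolds. Without~\eqref{eq:star} and the almost complex structure we only obtain the bound $2^n$ on the total Betti number that it predicts (Proposition~\ref{pr:bound}).

Some ingredients have precedents. The triangular form in Lemma~\ref{lm:order} is known for products of simplices~\cite{ch-ma-su-10}. The use of linear algebra modulo a prime to exploit connected stabilizers follows~\cite{ke-wi-wi}. The graphs of the spaces~\eqref{eq:list} also occur, under different hypotheses, in M\"unch's classification of reflective graphs~\cite{mu-22}.

\section{Preliminaries}

In this section we fix notation, state the results that we use, and define the model spaces.

\subsection{Signed GKM graphs}

Let $\Gamma$ be a finite connected $n$-valent graph without loops. An oriented edge $e$ goes from $i(e)$ to $t(e)$, and $\overline e$ is its reverse. The set of edges starting at $v$ is $\str v$.

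\begin{defn}[\cite{gu-za-01}]
A \textit{signed GKM$_3$ graph} is such a graph, together with labels $\alpha(e)\in H^2(BT;\Z)$ spanning this lattice and bijections $\nabla_a\colon\str i(a)\to\str t(a)$, written $f\mapsto f_a$, such that:
\begin{enumerate}[label=(\roman*)]
\item $a_a=\overline a$, $\nabla_{\overline a}=\nabla_a^{-1}$ and $\alpha(\overline a)=-\alpha(a)$;
\item $\alpha(f_a)=\alpha(f)-c(a,f)\,\alpha(a)$ for some integers $c(a,f)$;
\item any three or fewer edges at a vertex have linearly independent labels.
\end{enumerate}
\end{defn}

We call the $c(a,f)$ \textit{Chern numbers}. They satisfy $c(a,a)=2$ and $c(\overline a,f_a)=c(a,f)$. An almost complex GKM$_3$ manifold has a signed GKM$_3$ graph, in which $c(a,f)$ is the degree of the line bundle corresponding to $f$ over the invariant sphere $a$~\cite{gu-za-01}.

Take $k\leq 3$ distinct edges at a vertex $v$. Consider all edges of $\Gamma$ whose labels lie in the span of these $k$ labels, and take the connected component of $v$ in this subgraph. We call it the \textit{face of rank $k$} spanned by the given edges. It is invariant under $\nabla$ along its own edges, so it has constant valence. A face of rank two, or \textit{$2$-face}, is a cycle by (iii). Condition~\eqref{eq:star} says that every face of rank three has valence $3$ or $4$. We call $\Gamma$ \textit{small} if every $2$-face has at most four vertices.

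\begin{lm}[{\cite[Lemma~3.3]{go-wi-22}}]\label{lm:small}
If a GKM$_3$ manifold has an invariant metric of non-negative curvature, or has an elliptic minimal Sullivan model, then its GKM graph is small.
\end{lm}

\begin{lm}\label{lm:stab}
A GKM$_3$ action satisfies~\eqref{eq:star} if it is GKM$_4$, if $n-\dim T\leq 1$, or if for one of the primes $q\in\{2,3\}$ the component group of every stabilizer has order prime to $q$.
\end{lm}
\begin{proof}
The first two cases are clear. In the third, suppose that five weights lie in a saturated sublattice $\Lambda$ of rank three. The common kernel of any three of them is a stabilizer, so they span a subgroup of $\Lambda$ of index prime to $q$. Hence any three of them form a basis of $\Lambda/q\Lambda$. Up to scalars and a change of basis, four of them are the standard basis vectors and $(1,1,1)$. The fifth then has three distinct nonzero coordinates, which is impossible for $q\leq 3$.
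\end{proof}

\subsection{Graph cohomology and extensions}

The ring $H^*_T(\Gamma;\Bbbk)$ consists of the maps $h$ from the vertex set to $H^*(BT;\Bbbk)$ such that $\alpha(e)$ divides $h(t(e))-h(i(e))$ for every edge $e$. With $\Bbbk$ as in Theorem~\ref{thmM:ring}, restriction to the fixed points identifies $H^*_T(M;\Bbbk)$ with this ring (see~\cite{gkm-98,go-so-26}).

Let $T\subset\hT$ be tori, and let $p\colon H^*(B\hT)\to H^*(BT)$ be the induced map. An \textit{extension} of $\Gamma$ is a GKM graph $\widehat\Gamma$ with the same underlying graph and connection, and with labels $\widehat\alpha$ in $H^2(B\hT;\Z)$ such that $p\circ\widehat\alpha=\alpha$~\cite{ku-19}.

\begin{thm}[{\cite[Theorem~1]{go-so-26}}]\label{thm:epi}
Let $\widehat\Gamma$ extend the graph $\Gamma$ of a GKM$_3$ manifold, and let $\Bbbk$ be as in Theorem~\ref{thmM:ring}. Then $H^*_{\hT}(\widehat\Gamma;\Bbbk)\to H^*_T(\Gamma;\Bbbk)$ is surjective, and its kernel is the ideal generated by $\ker p$.
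\end{thm}

\begin{thm}[{\cite[Theorem~3]{go-so-25}}]\label{thm:pi}
The fundamental group of the graph of a Hamiltonian GKM$_3$ manifold is generated by conjugates of the loops around its $2$-faces.
\end{thm}

\subsection{Minuscule towers}

A \textit{minuscule system} is an irreducible simply laced root system $R$, normalized by $(a,a)=2$, together with a nonzero linear form $\omega$ taking only the values $0,\pm1$ on $R$. Put $A=\{a\in R\mid\omega(a)=1\}$. For a suitable choice of simple roots, $\omega$ is the fundamental coweight of a simple root that has coefficient one in the highest root. The corresponding flag manifold $Y$ is one of the spaces~\eqref{eq:list}.

Let $T_Y$ be the maximal torus of the adjoint group, so that its character lattice is $\Z R$. It acts on $Y$ with set of weights $A$ at the base point $o$, and the Weyl group permutes the fixed points transitively. Along the invariant sphere $C_a$ of $a\in A$ the weights change by the reflection in $a$. Thus $c(a,b)=(a,b)$. The ample generator of the Picard group of $Y$ has degree one on every $C_a$. Let $Z\to Y$ be its unit circle bundle. We lift the $T_Y$-action to $Z$ so that it fixes the fiber over $o$ pointwise.

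\begin{defn}\label{defn:tower}
Take $r$ minuscule systems, with associated data $R_i,A_i,Y_i,T_i,Z_i$, and homomorphisms $\gamma_{ji}\colon S^1\to T_i$ for $j<i$. Let the $j$-th factor of $(S^1)^r$ act on $Z_j$ by the principal action, on $Z_i$ through $\gamma_{ji}^{-1}$ for $i>j$, and trivially on $Z_i$ for $i<j$. The resulting action on $Z_1\times\dots\times Z_r$ is free. Its quotient $X$, with the action of $\hT=T_1\times\dots\times T_r$, is called a \textit{minuscule tower}.
\end{defn}

\begin{lm}\label{lm:tower}
A minuscule tower $X$ is a smooth projective variety and has a $\hT$-invariant metric of non-negative curvature. The $\hT$-action is GKM$_3$, and its graph $\Gamma_X$ is small, satisfies~\eqref{eq:star} and has primitive labels. The labels at the base point $o=(o,\dots,o)$ are the elements of $A_1\sqcup\dots\sqcup A_r$, and for $a\in A_j$, $b\in A_i$ one has
\begin{equation}\label{eq:ctower}
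c(a,b)=\la b,\gamma_{ji}\ra\ \text{ if } j<i,\qquad c(a,b)=(a,b)\ \text{ if } j=i,\qquad c(a,b)=0\ \text{ if } j>i.
\end{equation}
\end{lm}
\begin{proof}
The space $X$ is the top of a tower of bundles. The $i$-th bundle has fiber $Y_i$ and is associated with a sum of holomorphic line bundles. Hence $X$ is projective and has no odd cohomology. Each $Z_i$ has a normal homogeneous metric invariant under $T_i\times S^1$, so $X$ is non-negatively curved by O'Neill's formula.

The sphere of $a\in A_j$ is the copy of $C_a$ on which all other coordinates equal $o$. For $i\neq j$, the line bundle of $b\in A_i$ over it is associated with $Z_j$. Its degree is $\la b,\gamma_{ji}\ra$ for $i>j$, and $0$ for $i<j$. This gives~\eqref{eq:ctower}.

Let $x$ be any fixed point. The torus $\hT$ acts on the $i$-th fiber at $x$ through a homomorphism to $T_i$, which is the projection multiplied by a function of the first $i-1$ coordinates. These homomorphisms form an automorphism of $\hT$. So the weights at $x$ are the elements of $\bigsqcup A_i$, up to an automorphism of the lattice $\bigoplus\Z R_i$. In particular they are primitive.

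A root subsystem of rank two has type $\mathsf A_1^2$ or $\mathsf A_2$ and contains at most two roots with $\omega=1$. One of rank three has type $\mathsf A_1^3$, $\mathsf A_1\times\mathsf A_2$ or $\mathsf A_3$ and contains at most four. Hence the action is GKM$_3$ and satisfies~\eqref{eq:star}. Two edges belonging to the same $Y_i$ span a copy of $\C P^2$ or $\C P^1\times\C P^1$. Two edges belonging to different fibers span a $\C P^1$-bundle over $\C P^1$. Hence $\Gamma_X$ is small.
\end{proof}

\section{Faces of rank three in small graphs}\label{sec:local}

Throughout this section $\Gamma$ is a small signed GKM$_3$ graph satisfying~\eqref{eq:star}. Our aim is to compute the Chern numbers at a vertex from those at a neighboring vertex.

\subsection{$2$-faces and strands}

Given a $2$-face $F$ with $m$ vertices, let $a_j$, $j\in\Z$, be its consecutive oriented edges, so that $a_{j+m}=a_j$. Put $v_j=i(a_j)$, $\alpha_j=\alpha(a_j)$ and $s_j=c(a_j,\overline{a}_{j-1})=c(\overline a_j,a_{j+1})$. Then
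\begin{equation}\label{eq:face}
\alpha_{j-1}+s_j\alpha_j+\alpha_{j+1}=0.
\end{equation}

\begin{lm}\label{lm:shape}
The graph $\Gamma$ has no multiple edges, and $m\in\{3,4\}$. If $m=3$, then all $s_j$ equal $1$. If $m=4$, then $s_js_{j+1}=0$ and $s_{j+2}=-s_j$ for all $j$.
\end{lm}
\begin{proof}
Two edges with the same endpoints span a $2$-face with $m=2$. Then~\eqref{eq:face} contradicts the independence of $\alpha_0$ and $\alpha_1$. If $m=3$, then all the relations~\eqref{eq:face} are proportional, so $s_j=1$. Let $m=4$, and suppose that $s_1\neq0$, say. Since $s_1\alpha_1=s_3\alpha_3$, the label $\alpha_3$ is a multiple of $\alpha_1$. Now $\alpha_1+\alpha_3=-s_0\alpha_0=-s_2\alpha_2$ gives $s_0=s_2=0$ and $\alpha_3=-\alpha_1$. Hence $s_3=-s_1$.
\end{proof}

We call a pair of distinct edges $a,b$ at a vertex \textit{triangular} or \textit{quadrangular} according to the $2$-face it spans. By Lemma~\ref{lm:shape}, it is triangular if and only if $c(a,b)=c(b,a)=1$, and quadrangular if and only if $c(a,b)c(b,a)=0$.

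\begin{defn}
A \textit{strand} around $F$ is a sequence of edges $e_j\in\str v_j$, not in $F$, with $e_{j+1}=\nabla_{a_j}e_j$. It is \textit{closed} if $e_m=e_0$. Its $j$-th \textit{side} is the $2$-face $G_j$ spanned by $a_j$ and $e_j$. We put $n_j=c(a_j,e_j)$ and $u_j=t(e_j)$.
\end{defn}

The difference $\alpha(e_m)-\alpha(e_0)$ always lies in the plane spanned by the labels of $F$. If the strand is not closed, then $u_{j+m}\neq u_j$ for all $j$, because there are no multiple edges.

\begin{lm}\label{lm:strand}
\begin{enumerate}[label=(\roman*)]
\item For a strand around a triangle one has
\begin{equation}\label{eq:tri}
\alpha(e_3)-\alpha(e_0)=(n_1-n_0)\,\alpha(a_0)+(n_2-n_1)\,\alpha(\overline a_2).
\end{equation}
It is closed if and only if two consecutive $n_j$ are equal, and then all $n_j$ are equal.
\item If $a,b$ is a quadrangular pair and the strand of a third edge $f$ around its face is closed, then
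\begin{equation}\label{eq:quad}
c(b_a,f_a)=c(b,f)-c(b,a)\,c(a,f).
\end{equation}
\end{enumerate}
\end{lm}
\begin{proof}
Formula~\eqref{eq:tri} follows from $\alpha_0+\alpha_1+\alpha_2=0$. If $n_0=n_1$, then $e_3$, $e_0$, $\overline a_2$ have dependent labels, so $e_3=e_0$. Conversely, if $e_3=e_0$, then both coefficients in~\eqref{eq:tri} vanish. This proves (i).

For (ii), transport $f$ to the opposite vertex of the quadrangle in both ways. We get
\[
c(a,f)\alpha(a)+c(b_a,f_a)\alpha(b_a)=c(b,f)\alpha(b)+c(a_b,f_b)\alpha(a_b).
\]
Since $c(a,b)c(b,a)=0$, we have $\alpha(a)=\alpha(a_b)+c(b,a)\alpha(b_a)$ and $\alpha(b)=\alpha(b_a)+c(a,b)\alpha(a_b)$. It remains to compare the coefficients of $\alpha(b_a)$.
\end{proof}

\begin{lm}\label{lm:keep}
Let $a,b,f$ be distinct edges at a vertex, with $b,f$ triangular. Suppose that either
\begin{enumerate}[label=(\roman*)]
\item $a,b$ and $a,f$ are triangular; or
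\item $a,b$ and $a,f$ are quadrangular, and the strand of each of the three edges around the face of the other two is closed.
\end{enumerate}
Then $b_a,f_a$ is triangular. In case (i) the three strands are closed as well.
\end{lm}
\begin{proof}
In case (i) each of the strands has two consecutive numbers $n_j$ equal to $1$. So it is closed, and $c(b_a,f_a)=c(f_a,b_a)=1$. In case (ii) we have $c(b,a)=c(f,a)$ by Lemma~\ref{lm:strand}(i). So~\eqref{eq:quad} gives $c(b_a,f_a)=1-c(f,a)c(a,f)=1$, and $c(f_a,b_a)=1$ by symmetry.
\end{proof}

Suppose that all sides of a strand are quadrangles. Let $g_j=\nabla_{e_j}a_j$ be the edge of $G_j$ opposite to $a_j$. It goes from $u_j$ to $u_{j+1}$. Put
\[
y_j=c(e_j,a_j),\qquad t_j=y_{j-1}+s_jy_j+y_{j+1}.
\]
By Lemma~\ref{lm:shape},
\begin{equation}\label{eq:top}
n_jy_j=0,\qquad \alpha(g_j)=\alpha_j-y_j\alpha(e_j)=\alpha_j-y_j\alpha(e_{j+1}).
\end{equation}

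\begin{lm}\label{lm:defect}
In this situation the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item the strand of $\overline a_{j-1}$ around $G_j$ is closed;
\item $g_{j-1},g_j,g_{j+1}$ are consecutive edges of a $2$-face;
\item $t_j=0$.
\end{enumerate}
\end{lm}
\begin{proof}
Transport of $\overline a_{j-1}$ along $a_j$ and $e_{j+1}$ gives $g_{j+1}$. Transport along $e_j$ and $g_j$ gives $\nabla_{g_j}\overline g_{j-1}$. So (i) is equivalent to (ii). By $3$-independence at $u_{j+1}$, condition (ii) means that $\alpha(g_{j+1})$ lies in the span of $\alpha(g_{j-1})$ and $\alpha(g_j)$. From~\eqref{eq:face} and~\eqref{eq:top} we get
\[
\alpha(g_{j-1})+(s_j-n_jy_{j+1})\,\alpha(g_j)+\alpha(g_{j+1})=-t_j\,\alpha(e_j).
\]
The labels of $g_{j-1},g_j,e_j$ are independent, so (ii) is equivalent to (iii).
\end{proof}

\subsection{Octahedral faces}

Let $\Theta$ be a face of rank three. If $\Theta$ is $3$-valent, then all strands in $\Theta$ are closed. If it is $4$-valent, then transport around a $2$-face $F\subset\Theta$ either fixes or swaps the two transversal edges of $\Theta$ at a vertex. In the second case we call $F$ \textit{twisted} in $\Theta$. The labels of these two edges then differ by an element of the plane of $F$.

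We call a triple of edges at a vertex \textit{octahedral} if exactly two of its three pairs are triangular. The common edge of these two pairs is its \textit{apex}.

\begin{lm}\label{lm:octa}
Let $a,b,f$ be an octahedral triple with apex $a$, spanning the face $\Theta$. Then $c(b,f)=c(f,b)=0$, and $\Theta$ has a fourth edge $d$ at this vertex, with
\begin{equation}\label{eq:octa}
\alpha(a)+\alpha(d)=\alpha(b)+\alpha(f).
\end{equation}
The pairs $b,d$ and $f,d$ are triangular, and $a,d$ is quadrangular. The pairs $a_b,f_b$ and $a_f,b_f$ are triangular. Furthermore, every triple of edges at every vertex of $\Theta$ is octahedral.
\end{lm}
\begin{proof}
Let $Q$ be the quadrangle spanned by $b,f$, and let $w=t(f_b)=t(b_f)$. Suppose that the strand of $f$ around the triangle of $a,b$ is closed. Then the $2$-face $Q'$ spanned by $b_a,f_a$ passes through $t(f),t(a),t(b)$ and continues along $f_b$ to $w$. As $\Gamma$ is small and has no multiple edges, it returns to $t(f)$ along $\overline{b_f}$. So $Q$ and $Q'$ share two edges at $w$ and are equal. This is impossible, since $\alpha(b_a)=\alpha(b)-\alpha(a)$ is not in the plane of $Q$. The same argument applies to the triangle of $a,f$.

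Hence $\Theta$ has a fourth edge $d$, and both triangles are twisted. Applying~\eqref{eq:tri} to them, we obtain
\[
\alpha(d)-\alpha(f)\in\bigl(c(b_a,f_a)-1\bigr)\alpha(a)+\Z\alpha(b),\qquad
\alpha(d)-\alpha(b)\in\bigl(c(f_a,b_a)-1\bigr)\alpha(a)+\Z\alpha(f).
\]
Therefore $c(b_a,f_a)=c(f_a,b_a)$. This number is not $1$, because the strands are not closed. So $b_a,f_a$ is quadrangular, both numbers vanish, and~\eqref{eq:octa} follows. The triple $\overline a,b_a,f_a$ is now octahedral with apex $\overline a$. Applying to it what we have just proved gives $c(b,f)=c(f,b)=0$.

Next we apply~\eqref{eq:tri} to the triangle of $a,b$, starting along $b$. The coefficient of $\alpha(b)$ in $\alpha(d)-\alpha(f)$ equals $1$, so $c(a_b,f_b)=1+c(b,f)=1$. By~\eqref{eq:octa}, the difference $\alpha(d)-\alpha(a)$ is not in the plane of $Q$, so $Q$ is not twisted. Then~\eqref{eq:quad} gives $c(f_b,a_b)=c(f,a)-c(f,b)c(b,a)=1$. Thus $a_b,f_b$ is triangular, and so is $a_f,b_f$ by symmetry.

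The same statement for the triple $\overline a,b_a,f_a$ says that $\nabla_{b_a}\overline a=\overline b$ and $\nabla_{b_a}f_a=d_b$ form a triangular pair. So $b,d$ is triangular, and likewise $f,d$. If $a,d$ were triangular, then the triangle of $a,b$ would not be twisted, by Lemma~\ref{lm:keep}(i).

It follows that all four triples of $\Theta$ at our vertex are octahedral. We have seen that an octahedral triple stays octahedral under transport along each of its edges. The last claim follows, since $\Theta$ is connected.
\end{proof}

\subsection{The other faces}

\begin{lm}\label{lm:untw}
If a face $\Theta$ of rank three contains no octahedral triple, then all strands in $\Theta$ are closed.
\end{lm}
\begin{proof}
We may assume that $\Theta$ is $4$-valent. We start with two observations.

First, \emph{the three $2$-faces of $\Theta$ containing an edge $a$ are not all twisted}. Indeed, let $b,e,f$ be the other edges at $i(a)$. The four labels satisfy a linear relation, unique up to scale, with nonzero coefficients $w_a,w_b,w_e,w_f$. If the face of $a,b$ is twisted, then $w_e=-w_f$. But the three equations $w_e=-w_f$, $w_b=-w_f$, $w_b=-w_e$ have no nonzero solution.

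Second, the sides of a strand around a triangle are either all triangles or all quadrangles, since there are no octahedral triples. In the first case the strand is closed.

\emph{Step 1: no triangle is twisted.} Let $F$ be a twisted triangle. Its strand has period $6$, its sides are quadrangles, and $n_j\neq n_{j+1}$ for all $j$. Suppose that $y_j\neq0$. Then $n_j=0$ by~\eqref{eq:top}, so $n_{j\pm1}\neq0$ and $y_{j\pm1}=0$. Hence $t_j=y_j\neq0$, and $G_j$ is twisted by Lemma~\ref{lm:defect}. The faces $F$, $G_j$, $G_{j+3}$ contain the edge $a_j$, so $G_{j+3}$ is not twisted. We have shown that
\[
y_j\neq0\quad\Longrightarrow\quad y_{j\pm1}=0,\quad t_j\neq0,\quad t_{j+3}=0.
\]

We claim that at most one of the six numbers $y_j$ is nonzero. Let $y_1\neq0$. Then $y_0=y_2=0$ and $t_4=0$, so $y_4=0$ and $y_5=-y_3$. If $y_3\neq0$, then $t_0=y_5+y_1$ and $t_2=y_1+y_3$ both vanish. This gives $y_1=0$, a contradiction, and the claim is proved.

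So we may assume that $y_2=\dots=y_6=0$. By Lemma~\ref{lm:defect} and~\eqref{eq:top}, the edges $g_2,\dots,g_5$ are consecutive edges of a $2$-face, and their labels are $\alpha_2,\dots,\alpha_5$. The numbers $s_j$ of this face equal $1$ on both $g_3$ and $g_4$, so it is a triangle. Thus $u_2=u_5$, which is impossible.

\emph{Step 2: a quadrangle sharing an edge with a triangle $F$ is not twisted.} Such a quadrangle is a side of a strand $e_j$ around $F$. This strand is closed by Step~1, and all its sides are quadrangles. So all $t_j$ are equal to $t=y_0+y_1+y_2$, and we have to show that $t=0$.

Suppose that $t\neq0$. Then some $y_j$ is nonzero, so all $n_j$ vanish and $\beta=\alpha(e_j)$ does not depend on $j$. All three sides are twisted. Let $f_j$ be the second strand around $F$ in $\Theta$. Since $G_j$ and $G_{j-1}$ are twisted,
\[
\alpha(f_j)\in\alpha_j-\alpha_{j-1}+\Q\beta .
\]
The difference $\alpha(f_{j+1})-\alpha(f_j)$ is a multiple of $\alpha_j$. So it equals $\alpha_{j+1}-2\alpha_j+\alpha_{j-1}=-3\alpha_j$, that is, $c(a_j,f_j)=3$.

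For an edge $e$ of $\Theta$ put $\kappa(e)=\sum_f c(e,f)$, where $f$ runs over the four edges of $\Theta$ at $i(e)$. Then $\kappa(a_j)=2+1+0+3=6$. Along an edge $e$, the sum of the four labels at a vertex changes by $-\kappa(e)\alpha(e)$. Comparing the two paths from $v_j$ to $u_{j+1}$ in $G_j$, we get
\[
6\alpha_j+\kappa(e_{j+1})\beta=\kappa(e_j)\beta+\kappa(g_j)(\alpha_j-y_j\beta).
\]
Hence $\kappa(g_j)=6$ and $\kappa(e_j)-\kappa(e_{j+1})=6y_j$. Summing over $j$ gives $t=0$, a contradiction.

\emph{Step 3: no quadrangle is twisted.} Let $F$ be a twisted quadrangle. Its strand has period $8$, and all sides are quadrangles by Step~2. For every $j$, one of $G_j$, $G_{j+4}$ is not twisted. A subset of $\Z/8$ meeting every pair $\{j,j+4\}$ contains two consecutive elements: otherwise it would be a parity class, which misses two such pairs. So we may assume that $G_1$ and $G_2$ are not twisted.

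By Lemma~\ref{lm:defect}, the edges $g_0,\dots,g_3$ are consecutive edges of a $2$-face $H$. If $H$ is a quadrangle, then $u_0=u_4$, which is impossible. If $H$ is a triangle, then it is not twisted by Step~1. In this case Lemma~\ref{lm:keep}(ii) applies to the edges $\overline e_2,\overline g_1,g_2$ at $u_2$, and shows that $F$ is a triangle. This is again a contradiction.
\end{proof}

We collect the results of this section.

\begin{pr}\label{pr:local}
Let $a,b,f$ be distinct edges at a vertex $v$.
\begin{enumerate}[label=(\roman*)]
\item The pair $b,f$ is triangular if and only if $b_a,f_a$ is.
\item If $a,b$ and $a,f$ are triangular and $b,f$ is not, then $c(b,f)=c(b_a,f_a)=0$.
\item If $a,b$ is triangular and $a,f$ and $b,f$ are not, then $c(a,f)=c(b,f)=c(b_a,f_a)$.
\item If $a,b$ and $b,f$ are quadrangular, then $c(b_a,f_a)=c(b,f)-c(b,a)c(a,f)$.
\end{enumerate}
In particular, the Chern numbers at $t(a)$ are determined by those at $v$, by rules that do not depend on $\Gamma$.
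\end{pr}
\begin{proof}
By Lemmas~\ref{lm:octa} and~\ref{lm:untw}, a triple is either octahedral or has all three strands closed. So $\nabla_a$ preserves triangular pairs by Lemmas~\ref{lm:keep} and~\ref{lm:octa}. The same holds for $\nabla_{\overline a}$, which gives (i). Claim (ii) follows from Lemma~\ref{lm:octa}. In (iii) and (iv) the triple is not octahedral, so Lemma~\ref{lm:strand} applies.

These four cases determine $c(b_a,f_a)$ for all $b,f\neq a$. Finally, $c(\overline a,b_a)=c(a,b)$, and $c(b_a,\overline a)$ equals $1$ for a triangular pair $a,b$ and $-c(b,a)$ for a quadrangular one.
\end{proof}

\section{Proof of Theorem~\ref{thmM:graph}}

We keep the assumptions of Section~\ref{sec:local}.

\subsection{Blocks and root systems}

The \textit{blocks} at a vertex $v$ are the classes of the equivalence relation on $\str v$ generated by the triangular pairs. By Proposition~\ref{pr:local}(i), the connection maps blocks to blocks.

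\begin{lm}\label{lm:block}
Let $A$ be a block at $v$, and let $e\in\str v$.
\begin{enumerate}[label=(\roman*)]
\item If $e\notin A$, then $c(a,e)$ is the same for all $a\in A$.
\item If $a,e\in A$ is a quadrangular pair, then $c(a,e)=0$.
\item For $a,b,f,d\in A$ as in Lemma~\ref{lm:octa}, one has $c(e,a)+c(e,d)=c(e,b)+c(e,f)$.
\end{enumerate}
\end{lm}
\begin{proof}
Claim (i) follows from Proposition~\ref{pr:local}(iii). For (ii), take a shortest chain $a=b_0,b_1,\dots,b_k=e$ of triangular pairs. Parts (iii) and (ii) of the same proposition give $c(b_0,e)=\dots=c(b_{k-2},e)=0$.

If $e$ is one of $a,b,f,d$, then both sides in (iii) equal $2$. Otherwise $a_e,b_e,f_e$ is an octahedral triple with apex $a_e$. So there is an edge $d'$ at $t(e)$ with
\[
\alpha(d')=\alpha(b_e)+\alpha(f_e)-\alpha(a_e)=\alpha(d)-\bigl(c(e,b)+c(e,f)-c(e,a)\bigr)\alpha(e).
\]
The labels of $d'$, $d_e$ and $\overline e$ lie in one plane, and $d'\neq\overline e$. Hence $d'=d_e$, which proves (iii).
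\end{proof}

For a block $A$, let $U_A$ be the rational vector space with generators $a\in A$ and relations $a+d=b+f$, one for each octahedral triple in $A$. By~\eqref{eq:octa} and Lemma~\ref{lm:block}, the following are well defined on $U_A$:
\begin{itemize}
\item the linear maps $\alpha$ and $c(e,\cdot)$, for $e\in\str v$;
\item the linear form $\omega$ with $\omega(a)=1$ for all $a\in A$;
\item the symmetric bilinear form with $(a,b)=c(a,b)$ for $a,b\in A$.
\end{itemize}
Distinct $a,b\in A$ have $(a,b)\in\{0,1\}$, while $(a,a)=2$. So we may regard $A$ as a subset of $U_A$.

\begin{lm}\label{lm:root}
The form $(\cdot,\cdot)$ is positive definite, and the set
\[
R=A\cup(-A)\cup\{a-b\mid a,b\in A,\ (a,b)=1\}\subset U_A,
\]
together with $\omega$, is a minuscule system with $\{x\in R\mid\omega(x)=1\}=A$.
\end{lm}
\begin{proof}
For $a\in A$ consider the reflection $\sigma_a(x)=x-(a,x)a$, which preserves the form. We check that it preserves $R=-R$. For $b\in A$, the vector $\sigma_a(b)$ is one of $b$, $b-a$, $-a$. Now let $x=b-f$ with $(b,f)=1$. If $(a,x)=0$, then $x$ is fixed. Otherwise, replacing $x$ by $-x$ if necessary, we have one of two cases. Either $a=b$, and $\sigma_a(x)=-f$. Or $(a,b)=1$ and $(a,f)=0$. Then $b,a,f$ is octahedral with apex $b$, and $\sigma_a(x)=-(a+f-b)\in-A$.

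Thus the group $W$ generated by the $\sigma_a$ permutes a finite spanning set of $U_A$, and so it is finite. Choose a $W$-invariant inner product $\la\cdot,\cdot\ra$. Each $\sigma_a$ is then an orthogonal reflection, so $(a,x)=2\la a,x\ra/\la a,a\ra$ for all $x$. If $(a,b)=1$, this gives $\la a,a\ra=\la b,b\ra$. Since $A$ is a block, the two forms are proportional, and $(\cdot,\cdot)$ is positive definite.

Every element of $R$ is $W$-conjugate to an element of $A$, because $a-b=\sigma_b(a)$ when $(a,b)=1$. So $R$ is stable under its own reflections. It consists of vectors with $(x,x)=2$ and integral products. Hence it is a simply laced root system, and it is irreducible because $A$ is a block. The claims about $\omega$ are clear.
\end{proof}

\begin{lm}\label{lm:order}
The blocks at a vertex can be numbered $A_1,\dots,A_r$ so that $c(a,b)=0$ whenever $a\in A_j$, $b\in A_i$ and $j>i$.
\end{lm}
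\begin{proof}
Draw an arrow from a block $A$ to a different block $B$ if $c(a,b)\neq0$ for some $a\in A$, $b\in B$. We have to exclude oriented cycles. By Lemma~\ref{lm:block}(i), such a cycle yields edges $b_1,\dots,b_m$ in distinct blocks with $c(b_i,b_{i+1})\neq0$ for all $i\in\Z/m$. Choose such a sequence with $m$ minimal among all vertices of $\Gamma$.

All pairs $b_i,b_j$ are quadrangular, so $m\geq3$. By minimality, $c(b_1,b_3)=0$, and $c(b_i,b_2)=0$ for $3\leq i\leq m$. Put $b_i'=\nabla_{b_2}b_i$. Proposition~\ref{pr:local}(iv) gives
\[
c(b_1',b_3')=-c(b_1,b_2)c(b_2,b_3)\neq0,\qquad c(b_i',b_{i+1}')=c(b_i,b_{i+1})\neq0\quad(3\leq i\leq m).
\]
So $b_1',b_3',\dots,b_m'$ is a shorter sequence of the same kind at $t(b_2)$, a contradiction.
\end{proof}

\subsection{The extension and the proof}

\begin{thm}\label{thm:ext}
Every small signed GKM$_3$ graph $\Gamma$ satisfying~\eqref{eq:star} has an extension isomorphic to the graph $\Gamma_X$ of a minuscule tower.
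\end{thm}
\begin{proof}
Fix a vertex $v_0$, and number its blocks as in Lemma~\ref{lm:order}. Lemma~\ref{lm:root} gives minuscule systems $R_1,\dots,R_r$. For $j<i$ and $a\in A_j$, the linear form $c(a,\cdot)$ is integral on $\Z R_i$, and it does not depend on $a$ by Lemma~\ref{lm:block}(i). So it defines a homomorphism $\gamma_{ji}\colon S^1\to T_i$. Let $X$ be the resulting tower, and let $\widehat\alpha$ denote the labels of $\Gamma_X$. The labels of $\Gamma$ at $v_0$ define a homomorphism
\[
p\colon H^2(B\hT;\Z)=\bigoplus_i\Z R_i\longrightarrow H^2(BT;\Z).
\]
It is surjective, since the labels at all vertices span the same lattice. Thus it comes from an embedding $T\subset\hT$.

Let $x$ be a vertex of $\Gamma_X$ and $v$ a vertex of $\Gamma$. Call a bijection $\mu\colon\str x\to\str v$ a \textit{matching} if it preserves Chern numbers and $\alpha\circ\mu=p\circ\widehat\alpha$. There is at most one matching for a given pair $(x,v)$, as the labels at $v$ are distinct. By~\eqref{eq:ctower}, there is one for $(o,v_0)$.

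Proposition~\ref{pr:local} holds for both graphs, by Lemma~\ref{lm:tower}. Hence for every matching $\mu$ and every $e\in\str x$, the bijection $\nabla_{\mu(e)}\circ\mu\circ\nabla_{\overline e}$ is a matching for the pair $(t(e),t(\mu(e)))$. Join these two pairs by an edge. We obtain a graph whose vertices are the pairs that admit a matching. Let $\widetilde\Gamma$ be the connected component of $(o,v_0)$. Both projections $\widetilde\Gamma\to\Gamma_X$ and $\widetilde\Gamma\to\Gamma$ are coverings compatible with the connections.

Matchings preserve triangular and quadrangular pairs. So a lift of the loop around a $2$-face of $\Gamma_X$ projects to the loop around a $2$-face of $\Gamma$ of the same length, and hence is closed. Since $X$ is Hamiltonian, Theorem~\ref{thm:pi} gives $\widetilde\Gamma\cong\Gamma_X$. We get a covering $\varphi\colon\Gamma_X\to\Gamma$ with $\alpha\circ\varphi=p\circ\widehat\alpha$.

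Choose $\xi\in\mathfrak t$ on which no label of $\Gamma$ vanishes. The corresponding component of the momentum map of $X$ is a Morse function with even indices, so it has a unique local minimum. This means that exactly one vertex $x$ of $\Gamma_X$ has all its labels positive on $\xi$. Every vertex in $\varphi^{-1}(\varphi(x))$ has this property. So $\varphi$ has degree one and is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmM:graph}]
The implication (i)$\Rightarrow$(ii) is Theorem~\ref{thm:ext}. The implication (ii)$\Rightarrow$(iii) is part of Lemma~\ref{lm:ci} below, which also shows that under (iii) the minimal model of $M$ is elliptic. So Lemma~\ref{lm:small} gives (iii)$\Rightarrow$(i), as well as the statement on curvature.
\end{proof}

\section{Proof of Theorem~\ref{thmM:ring}}

\begin{proof}[Proof of Theorem~\ref{thmM:ring}]
The Bia{\l}ynicki-Birula decomposition of $X$ is a filtration by invariant complex cells. The weights of each cell are primitive and pairwise independent by Lemma~\ref{lm:tower}. For such spaces the GKM description holds over $\Z$~\cite{ha-he-ho-05}, so $H^*_{\hT}(X;\Bbbk)\cong H^*_{\hT}(\Gamma_X;\Bbbk)$.

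The torus $\hT\times(S^1)^r$ acts on $\prod Z_i$ through a triangular isomorphism with $\prod(T_i\times S^1)$. The K\"unneth formula therefore gives isomorphisms of rings
\[
H^*_{\hT}(X;\Bbbk)\cong H^*_{\hT\times(S^1)^r}\Bigl(\prod_iZ_i;\Bbbk\Bigr)\cong\bigotimes_iH^*_{T_i\times S^1}(Z_i;\Bbbk)\cong\bigotimes_iH^*_{T_i}(Y_i;\Bbbk)=:\mathcal R .
\]
The homomorphisms $\gamma_{ji}$ only affect the structure of $\mathcal R$ as an $H^*(B\hT;\Bbbk)$-module. This module is free, since $X$ has no odd cohomology.

The graph $\Gamma_X$ extends $\Gamma$. So Theorem~\ref{thm:epi} gives
\[
H^*_T(M;\Bbbk)\cong\mathcal R/(\ker p)\mathcal R .
\]
The ideal $\ker p$ is generated by part of a basis of $H^2(B\hT;\Bbbk)$, which is a regular sequence on $\mathcal R$. This proves the first claim. Dividing by $H^2(BT;\Bbbk)$, we get
\begin{equation}\label{eq:ord}
H^*(M;\Bbbk)\cong\mathcal R/H^2(B\hT;\Bbbk)\mathcal R\cong H^*(X;\Bbbk).
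\end{equation}
At each vertex, the equivariant Chern classes restrict to the elementary symmetric functions of the labels. Hence~\eqref{eq:ord} preserves Chern classes.
\end{proof}

\begin{rem}
Our extension turns out to be realized by an action. So, once Theorem~\ref{thm:ext} is known, the epimorphism can also be obtained from the equivariant formality of $X$. For $\Bbbk=\Z$ one uses that connected stabilizers make the labels of $\Gamma$ primitive, so that~\cite{ha-he-ho-05} applies to the $T$-action on $X$ as well.
\end{rem}

\begin{lm}\label{lm:ci}
Under condition (ii) of Theorem~\ref{thmM:graph}, the ring $H^*(M;\Q)$ is a complete intersection. Under condition (iii), the minimal Sullivan model of $M$ is elliptic and depends only on this ring.
\end{lm}
\begin{proof}
Put $S_i=H^*(BT_i;\Q)$. Let $W_i$ be the Weyl group of $R_i$, and let $W_i'$ be the stabilizer of $\omega$ in it. Borel's presentation~\cite{bo-53} reads $H^*_{T_i}(Y_i;\Q)\cong S_i\otimes_{S_i^{W_i}}S_i^{W_i'}$. This is the quotient of a polynomial ring by a regular sequence. Hence so is $\mathcal R$, and by~\eqref{eq:ord} so is $H^*(M;\Q)$.

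The second claim is standard; see~\cite[\S32]{fe-ha-th}. Write $H^*(M;\Q)=\Q[x_1,\dots,x_k]/(h_1,\dots,h_k)$ with a regular sequence $h_1,\dots,h_k$. Consider the Koszul algebra $\Q[x_1,\dots,x_k]\otimes\Lambda(z_1,\dots,z_k)$ with $dz_i=h_i$. Map the $x_i$ to representing cocycles on $M$, and the $z_i$ to primitives of the $h_i$. This is a quasi-isomorphism, so the Koszul algebra is a finitely generated Sullivan model of $M$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corM:bott}]
By Lemma~\ref{lm:stab} and Theorems~\ref{thmM:graph} and~\ref{thmM:ring}, the ring $H^*(M;\Q)$ is a complete intersection isomorphic to $H^*(X;\Q)$ for some minuscule tower $X$. Both manifolds are simply connected. By Lemma~\ref{lm:ci} they have the same minimal model, and it is elliptic.
\end{proof}

\section{Weakening the assumptions}

The classification fails for GKM$_2$ manifolds, as the almost complex sphere $S^6=G_2/SU(3)$ shows. It also fails without an almost complex structure, as shown by $S^4$ and $\mathbb HP^2$. These spaces have $b_2=0$, unlike any minuscule tower of positive dimension.

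\begin{rem}
Theorem~\ref{thm:ext} concerns abstract graphs. So in all our results it suffices that some extension of $\Gamma$ satisfies~\eqref{eq:star}. By Lemma~\ref{lm:tower}, this weaker assumption is also necessary for condition (ii) of Theorem~\ref{thmM:graph}. We do not know whether it holds for every small signed GKM$_3$ graph.
\end{rem}

Bott's conjecture predicts that a simply connected, non-negatively curved $2n$-manifold without odd rational cohomology has total Betti number at most $2^n$. For GKM$_4$ manifolds this bound is part of~\cite[Corollary~1.2]{go-wi-22}. The counting argument of Mulder~\cite{mu-79} for $(0,2)$-graphs extends it to all GKM$_3$ manifolds.

\begin{pr}\label{pr:bound}
Every non-negatively curved GKM$_3$ manifold $M^{2n}$ satisfies $\dim H^*(M;\Q)\leq2^n$.
\end{pr}
\begin{proof}
The unsigned GKM graph of $M$ is small by Lemma~\ref{lm:small}, although it may have multiple edges. Fix a vertex $v_0$. Call an edge \textit{descending} if it decreases the distance to $v_0$. We claim that a vertex $x$ at distance $m$ has at least $m$ descending edges.

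Let $e$ be an edge to $x$ from a vertex $y$ at distance $m-1$. By induction, $y$ has at least $m-1$ descending edges $b$. The vertex $x$ is neither equal nor adjacent to $t(b)$, so $e$ and $b$ span a quadrangle. Hence $b_e$ ends at a neighbor of $t(b)$ and is descending. Together with $\overline e$, this gives $m$ descending edges at $x$.

Let $k_m$ be the number of vertices at distance $m$. Counting the edges between two consecutive levels gives $(m+1)k_{m+1}\leq(n-m)k_m$, so $k_m\leq\binom nm$. The total Betti number equals the number of vertices, which is therefore at most $2^n$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bo-53} A.~Borel, \emph{Sur la cohomologie des espaces fibr\'es principaux et des espaces homog\`enes de groupes de Lie compacts}, Ann. of Math. \textbf{57} (1953), 115--207.

\bibitem{ch-ma-su-10} S.~Choi, M.~Masuda, D.~Y.~Suh, \emph{Quasitoric manifolds over a product of simplices}, Osaka J. Math. \textbf{47} (2010), 109--129.

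\bibitem{es-go-se} C.~Escher, O.~Goertsches, C.~Searle, \emph{Odd-dimensional GKM-manifolds of non-negative curvature}, arXiv:1912.02466.

\bibitem{fe-ha-th} Y.~F\'elix, S.~Halperin, J.-C.~Thomas, \emph{Rational homotopy theory}, Grad. Texts in Math. 205, Springer, 2001.

\bibitem{go-so-25} O.~Goertsches, G.~Solomadin, \emph{Extensions of realizable Hamiltonian and complexity one GKM$_4$ graphs}, arXiv:2509.00392.

\bibitem{go-so-26} O.~Goertsches, G.~Solomadin, \emph{Equivariant cohomology epimorphisms and face ring quotients for Hamiltonian and complexity one GKM$_4$ manifolds}, arXiv:2604.13629.

\bibitem{go-wi-15} O.~Goertsches, M.~Wiemeler, \emph{Positively curved GKM-manifolds}, arXiv:1402.2397.

\bibitem{go-wi-22} O.~Goertsches, M.~Wiemeler, \emph{Non-negatively curved GKM orbifolds}, arXiv:1802.05871.

\bibitem{gkm-98} M.~Goresky, R.~Kottwitz, R.~MacPherson, \emph{Equivariant cohomology, Koszul duality, and the localization theorem}, Invent. Math. \textbf{131} (1998), 25--83.

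\bibitem{gu-za-01} V.~Guillemin, C.~Zara, \emph{1-skeleta, Betti numbers, and equivariant cohomology}, Duke Math. J. \textbf{107} (2001), 283--349.

\bibitem{ha-he-ho-05} M.~Harada, A.~Henriques, T.~Holm, \emph{Computation of generalized equivariant cohomologies of Kac--Moody flag varieties}, Adv. Math. \textbf{197} (2005), 198--221.

\bibitem{ke-wi-wi} L.~Kennard, M.~Wiemeler, B.~Wilking, \emph{Positive curvature, torus symmetry, and matroids}, preprint (2022).

\bibitem{ku-19} S.~Kuroki, \emph{Upper bounds for the dimension of tori acting on GKM manifolds}, J. Math. Soc. Japan \textbf{71} (2019), 483--513.

\bibitem{ku-so-26} S.~Kuroki, G.~Solomadin, \emph{Independence of homogeneous GKM manifolds and symmetric spaces}, arXiv:2602.07734.

\bibitem{mu-79} H.~M.~Mulder, \emph{$(0,\lambda)$-graphs and $n$-cubes}, Discrete Math. \textbf{28} (1979), 179--188.

\bibitem{mu-22} F.~M\"unch, \emph{Reflective graphs, Ollivier curvature, effective diameter, and rigidity}, preprint (2022).

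\bibitem{wi-15} M.~Wiemeler, \emph{Torus manifolds and non-negative curvature}, J. Lond. Math. Soc. \textbf{91} (2015), 667--692.

\bibitem{wi-07} B.~Wilking, \emph{Nonnegatively and positively curved manifolds}, arXiv:0707.3091.

\end{thebibliography}

\end{document}
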